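# Terrain Guarding: An Optimal Approximation Scheme and W[1]-Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a $(1+\varepsilon)$-approximation for weighted 1.5D terrain guarding, and for its partial version, in time $n^{O(1/\varepsilon)}$. The best previous ratios for the weighted problems were 4 or more. We also prove that unweighted terrain guarding, discrete or continuous, is W[1]-hard in the number $K$ of guards. This answers a question of King and Krohn. The same reduction shows that the exponent $O(1/\varepsilon)$ is optimal under Gap-ETH, and that the known $n^{O(\sqrt K)}$ exact algorithm is optimal under ETH.

## 1. Introduction

A *terrain* $T$ is a strictly $x$-monotone polygonal chain. Two points of $T$ *see* each other if the segment between them is nowhere strictly below $T$.

- In the *continuous* problem we seek the fewest points of $T$ that see all of $T$.
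- In the *weighted discrete* problem we are given finite sets $G,N\subset T$ of guards and targets, and positive weights $w$ on $G$. We seek a lightest subset of $G$ that sees $N$.
- In the *partial* version, targets have nonnegative penalties, and the total penalty of the unseen targets must not exceed a given budget.

We write $n$ for the number of vertices, guards and targets in the input. Running times omit factors polynomial in the bit length of the input numbers.

### Previous results

Ben-Moshe, Katz and Mitchell [4] gave the first constant-factor approximation. Elbassioni, Matijević, Mestre and Ševerdija [10] obtained ratio 4 for the weighted problem and $4+\varepsilon$ for its partial version. Their ratios become $5$ and $5+\varepsilon$ when $G\cap N\ne\emptyset$. To our knowledge these weighted bounds have not been improved.

Without weights, Gibson, Kanade, Krohn and Varadarajan [12] gave a local-search scheme running in time $n^{O(1/\varepsilon^2)}$. It was extended to the continuous problem [11], to maximum coverage [7] and to terrain-like graphs [2].

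King and Krohn [14] proved NP-hardness, and called fixed-parameter tractability "the biggest remaining question regarding the complexity of terrain guarding". Ashok, Fomin, Kolay, Saurabh and Zehavi [1] gave an exact $n^{O(\sqrt K)}$-time algorithm. Bonnet and Giannopoulos [6] excluded time $2^{o(n^{1/3})}$ under the Exponential Time Hypothesis (ETH). Both papers leave fixed-parameter tractability open, and [6] also asks for the best running time in terms of $n$.

### New results

**Theorem 1.** Weighted discrete terrain guarding, its partial version, and continuous terrain guarding have deterministic $(1+\varepsilon)$-approximation algorithms running in time $n^{O(1/\varepsilon)}$.

**Theorem 2.** The following hold for unweighted terrain guarding. Guards may be either restricted to vertices or unrestricted, and the targets may be either the vertices or the whole terrain.

1. Deciding whether $K$ guards suffice is W[1]-hard with parameter $K$.
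2. Under ETH, it cannot be decided in time $f(K)\,n^{o(\sqrt K)}$ for any computable $f$, nor in time $2^{o(\sqrt n)}$.
3. Under Gap-ETH, there is no $(1+\varepsilon)$-approximation scheme running in time $f(\varepsilon)\,n^{o(1/\varepsilon)}$.

Thus the exponents in Theorem 1 and in [1] are optimal up to constant factors. The bound $2^{O(\sqrt n\log n)}$ that follows from [1] is optimal up to the logarithm.

Section 2 proves Theorem 1. It uses a two-page drawing of the kind found in [12, 1], and Baker's shifting technique [3]. The new observation is that peeling the drawing of a solution always leaves *intervals* of the terrain. This lets a dynamic program exploit Baker's decomposition of a graph that it does not know.

Sections 3–5 prove Theorem 2. The flaring valley with small pits is inspired by [14]. Encoding large values through inequalities is in the spirit of Grid Tiling with $\le$ [16].

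## 2. The approximation scheme

Order $V=G\cup N$ from left to right. The only geometric fact needed for the discrete problems is the following.

**Order claim [4].** If $a<b<c<d$, $a$ sees $c$, and $b$ sees $d$, then $a$ sees $d$.

The algorithm therefore also applies to weighted domination in any terrain-like graph [2] given with its ordering.

### 2.1 Peeling a solution

Fix $S\subseteq G$. Define a graph $H$ on $V$. It contains the *spine*, which is the path through $V$ in order. It also contains one *arc* for each target $p\notin S$ seen by $S$:

- If a guard of $S$ sees $p$ from the left, join $p$ to the leftmost such guard by an *upper* arc.
- Otherwise, join $p$ to the rightmost guard of $S$ that sees it by a *lower* arc.

Write arcs as $(a,b)$ with $a<b$, and write $(a,b)\prec(c,d)$ if $a<c<b<d$.

**Lemma 3.** If $e_1\prec e_2$, then one of these arcs is upper and the other is lower. There are no arcs with $e_1\prec e_2\prec e_3$.

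*Proof.* Let $e_i=(a_i,b_i)$. If $e_1\prec e_2$, then $a_1$ sees $b_2$. If both arcs are upper, this contradicts the choice of the guard $a_2$ for $b_2$. If both are lower, it contradicts the choice of the guard $b_1$ for $a_1$.

Suppose also that $e_2\prec e_3$. Then $e_1$ and $e_3$ have the same type. The order claim for $a_1<a_3<b_2<b_3$ shows that $a_1$ sees $b_3$, which gives the same contradiction. ∎

Hence drawing the spine on a line and the arcs as upper and lower semicircles gives a plane drawing of $H$.

Let $I$ be an interval of $V$. An *arc of $I$* is an arc with both ends in $I$. A vertex of $I$ is *enclosed in $I$* if it lies strictly inside both an upper arc and a lower arc of $I$. Otherwise it is *exposed in $I$*. The two ends of $I$ are exposed. The *children* of $I$ are the maximal intervals of enclosed vertices.

Start from $V$, at level 0, and take children repeatedly. Call the resulting intervals *blocks*. Each vertex is exposed in exactly one block, and its *depth* is the level of that block.

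**Lemma 4.**

(a) Let $J$ be a child of $I$. Every edge leaving $J$ joins a vertex exposed in $J$ to a vertex exposed in $I$.

(b) The vertices exposed in a block induce a connected subgraph.

(c) The vertices of any $d$ consecutive depths induce a subgraph of treewidth at most $3d-1$.

*Proof.* (a) If an edge has exactly one end in an interval, that end is exposed in the interval. This is clear for spine edges. For arcs it holds because arcs of the same type do not cross.

Let $uv$ be an edge with $v\in J$ and $u\notin J$. Then $v$ is exposed in $J$. Since $v$ is enclosed in $I$, we have $u\in I$.

Suppose that $u$ is enclosed in $I$. By maximality of $J$, some vertex $y$ exposed in $I$ lies strictly between $u$ and $v$. Say that $u<y<v$ and that $(u,v)$ is lower; the other cases are symmetric. Then no upper arc of $I$ has $y$ strictly inside. Take upper arcs $e,e'$ of $I$ with $u$ strictly inside $e$ and $v$ strictly inside $e'$. The arc $e$ ends at or before $y$, and $e'$ starts at or after $y$. Thus $e\prec(u,v)\prec e'$, contradicting Lemma 3.

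(b) Consider the vertices of $I$ that are strictly inside no upper arc of $I$. Since upper arcs do not cross, consecutive such vertices are joined by a spine edge or by a maximal upper arc of $I$. They therefore form a path between the ends of $I$. The same holds for lower arcs, and the two paths together consist of exactly the exposed vertices.

(c) By (a), the vertices of depth at least $t$ induce the disjoint union of the graphs $H[I]$ over the blocks $I$ of level $t$. These graphs are drawn in disjoint vertical strips. Each vertex of depth $t$ lies on the outer face of this union, since one of the two vertical rays from it meets no arc. By induction, $d$ consecutive depths induce a $d$-outerplanar graph. Such graphs have treewidth at most $3d-1$ [5]. ∎

### 2.2 A certificate of small treewidth

A *certificate* for $S$ is a graph consisting of the spine and additional vertices called *tokens*. Each token is labelled by a guard of $S$ and has the weight of that guard. Every target seen by $S$ must be adjacent to a token whose label sees it. Several tokens may have the same label. It is essential that the certificate contains the entire spine.

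**Lemma 5.** For every integer $c\ge2$, there is a certificate with at most $4|S|$ tokens, of total weight at most $(1+3/c)\,w(S)$, that has a tree decomposition with bags of size at most $15c+34$.

*Proof.* Choose $s\in\{1,\dots,c\}$. The *cut blocks* are the blocks at levels $0,s,s+c,s+2c,\dots$. The *successors* of a cut block $I$ are the cut blocks of the next of these levels that lie in $I$. Let $P_I$ be $I$ minus its successors. The sets $P_I$ partition $V$. By Lemma 4(a), an edge between different parts joins some $P_I$ to an exposed vertex of a successor of $I$.

For a cut block $J$, consider the guards outside $J$ that have an arc to a target in $J$. The *portals* of $J$ are the leftmost such guard to the left of $J$ and the rightmost such guard to the right of $J$, when they exist.

**Tokens.** Give each $g\in S$ a *main token*, adjacent to the spine vertex $g$. Now consider an arc from a guard $g$ to a target $p\in P_I$. If $g\in P_I$ or $g$ is a portal of $I$, join $p$ to the main token of $g$. Otherwise join $p$ to an *extra token* $(g,I)$ labelled $g$. This token is shared by all such targets in $P_I$.

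**Weight.** Let $g\in P_I$. It can have an extra token for the predecessor of $I$ only if its depth is $s$ modulo $c$. It can have extra tokens for successors of $I$ only if its depth is $s-1$ modulo $c$.

There are at most two tokens of the second kind. Indeed, suppose $g$ has arcs to targets in successors $J$ and $J'$ with $g<J<J'$. An arc from a guard $g'<g$ to a target in $J$ would be upper, and it would cross the upper arc from $g$ into $J'$. So $g$ is a portal of $J$. Thus $g$ needs an extra token for at most one successor on its right, and symmetrically for at most one on its left.

Averaging over $s$, some choice gives extra weight at most $3w(S)/c$.

**Treewidth.** For a cut block $J$, let $Z_J$ consist of its two ends and the main tokens of its portals. Then $|Z_J|\le4$.

For a cut block $I$, let $H_I$ be the subgraph of $H$ induced by $P_I$, the neighbours of $I$ outside $I$, and the exposed vertices of the successors of $I$. It spans at most $c+2$ consecutive depths, so it has a tree decomposition with bags of size at most $3c+6$. In every bag, replace each vertex $v$ as follows, omitting tokens that do not exist.

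- If $v\in P_I$, use $v$ and its main token.
- If $v\notin I$, use $(v,I)$.
- If $v$ is exposed in a successor $J$, use $(v,I)$ and all of $Z_J$.

Then add $Z_I$ to every bag. The bags now have size at most $5(3c+6)+4$.

The bags containing any given element still form a subtree. For the ends of a successor $J$, this follows from Lemma 4(b). For the main token of a portal of $J$, we also use that the portal is adjacent to an exposed vertex of $J$. By construction, every certificate edge with an end in $P_I$ lies in a bag.

Finally, for each successor $J$ of $I$, attach the tree of $J$ to a bag of the tree of $I$ that contains $Z_J$. The only elements that occur on both sides of this attachment are those of $Z_J$, and they lie in every bag of the tree of $J$. The result is a tree decomposition of the certificate. ∎

### 2.3 Proof of Theorem 1

We solve the partial problem, which includes the full one. Let $S$ be an optimal solution. Guess the largest weight $w^*$ in $S$ and discard heavier guards. Replace each weight by $\hat w(g)=\lceil n\,w(g)/(\varepsilon w^*)\rceil$. Put $c=\lceil3/\varepsilon\rceil$ and $b=15c+34$, where $0<\varepsilon\le1$.

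A *state* is a triple $(U,F,z)$ in which

- $U$ is a union of at most $2b+1$ intervals of $N$;
- $F\subseteq G$ is a set of at most $b$ guards, regarded as already paid for;
- $z$ is an integer with $0\le z\le4\hat w(G)$.

There are $n^{O(1/\varepsilon)}$ states. Let $\lambda_0(U,F,z)$ be the total penalty of the targets in $U$ not seen by $F$. Let $\lambda_{j+1}(U,F,z)$ be the minimum of $\lambda_j(U,F,z)$ and all sums

$$\lambda_j(U_1,F_1,z_1)+\lambda_j(U_2,F_2,z_2)$$

for which $U$ is the disjoint union of $U_1$ and $U_2$, and

$$z_1+z_2+\hat w\big((F_1\cup F_2)\setminus F\big)\le z.$$

With each entry we store a set $A$ such that $\hat w(A)\le z$ and $A\cup F$ leaves penalty at most $\lambda_j(U,F,z)$ unseen in $U$. Initially $A=\emptyset$. When entries are combined, take $A=A_1\cup A_2\cup((F_1\cup F_2)\setminus F)$. After $O(n)$ iterations, return the set stored at $(N,\emptyset,z)$ for the least $z$ whose entry is within the budget. This set is feasible.

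To bound its weight, apply Lemma 5 with the weights $\hat w$. By standard transformations, we may assume that the tree decomposition has $O(n)$ nodes, is a rooted full binary tree, and has an empty root bag. We may also give each target its own leaf, whose bag contains the target and, if $S$ sees it, an adjacent token that sees it.

For a node $t$, let $U_t$ be the set of targets whose leaves lie in the subtree of $t$. Let $F_t$ be the set of labels of the tokens in its bag. Let $z_t$ be the weight of the tokens that occur only strictly below $t$.

Deleting the bag of $t$ splits the spine into at most $b+1$ paths. Each of these paths occurs only inside the subtree of $t$ or only outside it. Hence $U_t$ is a union of at most $2b+1$ intervals, and $(U_t,F_t,z_t)$ is a state.

The states of a node and its two children satisfy the conditions of the recurrence. This is because a token in a child's bag but not in the bag of $t$ is counted in $z_t$ and in neither child's value. By induction, once $j$ is at least the height of $t$, the entry $\lambda_j(U_t,F_t,z_t)$ is at most the penalty that $S$ leaves unseen in $U_t$.

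At the root, this shows that the returned set $A$ satisfies $\hat w(A)\le(1+\varepsilon)\hat w(S)$. Therefore

$$w(A)\le(1+\varepsilon)\big(w(S)+\varepsilon w^*\big)\le(1+\varepsilon)^2w(S).$$

Rescaling $\varepsilon$ proves the discrete statements.

For the continuous problem we use the discretization of [11]. It computes sets $G,N\subset T$ of polynomial size such that $G$ contains a minimum guard set of $T$, and every subset of $G$ that sees $N$ sees $T$. ∎

## 3. From staircase formulas to terrains

We first isolate a class of formulas that terrains can express.

A *staircase formula* has variables $\xi_1,\dots,\xi_M$ over a common integer interval, and a sequence of clauses. Each clause $p$ has two indices $\ell=\ell(p)$ and $h=h(p)$ with $1\le\ell\le h\le M$. The clause is the disjunction of

- an optional *near part* $\xi_\ell\in[\beta,\sigma]$, and
- a *far part*, which is either $\xi_h\in[\alpha,\tau]$ or, provided $\ell<h$, the disjunction $(\xi_{h-1}\ge\alpha)\vee(\xi_h\le\tau)$.

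All constants lie in the domain, and all intervals are nonempty. We call $\sigma$ and $\tau$ the *thresholds* of the clause. Three conditions are required.

**(S1)** Both $\ell$ and $h$ are nondecreasing along the sequence.

**(S2)** For each $i$, list the thresholds $\sigma$ of the clauses with $\ell=i$ in reverse order, followed by the thresholds $\tau$ of the clauses with $h=i$ in forward order. This list is nondecreasing.

**(S3)** The variables can be 2-coloured so that, in each clause, the far variables have one colour and the near variable, if present, has the other.

**Proposition 6.** Given a staircase formula with $M$ variables, $m$ clauses and domain size $D$, one can construct in time polynomial in $M+m+D$ a terrain $T$ with $O(MD+m)$ rational vertices, such that the following hold for $K=6M$.

(a) If the formula is satisfiable, then $K$ vertices see all of $T$.

(b) If at most $K+e$ points of $T$ see all vertices, then there are an assignment and a set of at most $4e$ variables such that every violated clause contains a variable of this set.

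The terrain will be a symmetric valley whose sides are staircases. A variable is represented by a guard on a slightly rounded corner. A clause is a small pit that looks at the next corner on its own side and at one or two corners on the opposite side. We shift the domain to $\{1,\dots,D\}$.

### 3.1 Sites

Call the clauses *sites*, and insert further sites into the sequence in two steps.

1. For each $i$, insert a *floor sentry* directly after the sites with $\ell\le i$. It has $\ell=i$. Its index $h$ is the larger of $i$ and the index $h$ of the preceding site, if there is one.
2. For each $i$, insert two *anchors* and one *cap sentry* directly after the sites with $h\le i$. They have $h=i$ and $\tau=D$. Their index $\ell$ is that of the preceding site, or 1 if there is none.

An anchor carries the clause consisting only of the far part $\xi_i\in[1,D]$. Sentries carry no clause. Conditions (S1), (S2) and $\ell\le h$ still hold.

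### 3.2 The skeleton

We will choose $0=X_0<X_1<\dots<X_{M+1}$ with $X_1=1$. Put

$$\Delta_i=X_{i+1}-X_i,\qquad C_i=(X_i,\,i),\qquad B_i=\Big(\tfrac{X_{i-1}+X_i}{2},\,i-1\Big).$$

The right half of the skeleton is the chain $C_0B_1C_1\cdots B_MC_M$. The horizontal edge $C_{i-1}B_i$ is *floor $i$*, and the next edge is *riser $i$*. Place the sites with $\ell=i$ on floor $i$ from left to right, so that they divide it into equal pieces.

At every stage, the left half is the mirror image of the right half in the $y$-axis. Bars denote mirror images. We describe only sites on the right.

For points $p$ and $q$, define

$$r_p(q)=\frac{|x(q)-x(p)|}{y(q)-y(p)}\quad\text{if }y(q)>y(p),\qquad r_p(q)=\infty\quad\text{otherwise.}$$

On either side of $p$, a smaller value of $r_p$ means a steeper line of sight. The *run* of a segment is its width divided by its height. We use the following elementary rule.

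**(R)** Let $q$ be higher than $p$, and let it move upward and horizontally away from $p$ along a segment of run $\rho$. Then $r_p(q)$ strictly decreases if initially $\rho<r_p(q)$, and strictly increases if initially $\rho>r_p(q)$.

Suppose $X_0,\dots,X_i$ have been chosen. The last site with $h=i$ lies on a floor that has already been built. Let $A_i$ be the point on that floor half a spacing to the right of this site, and set

$$\Delta_i=r_{A_i}(\bar C_i).$$

This makes $A_i,\bar C_i,\bar C_{i+1}$ collinear. With $A_0=C_0$, we therefore have $\Delta_{i-1}=r_{A_{i-1}}(\bar C_i)$ for all $i\ge1$.

As $p$ moves to the right along floors $1,\dots,i$, the value $r_p(\bar C_i)$ strictly increases. The sites with $h=i$ are exactly those between $A_{i-1}$ and $A_i$. It follows that $\Delta_0<\Delta_1<\cdots$. It also follows that, for a site $p$ with indices $\ell,h$,

$$r_p(\bar C_i)>\Delta_i\ \ (\ell\le i<h),\qquad r_p(\bar C_i)<\Delta_i\ \ (i\ge h),\qquad r_p(\bar C_h)>\Delta_{h-1}.\tag{1}$$

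Since $X_i-x(p)<(i-\ell+1)\Delta_{i-1}$, we also have

$$r_p(C_i)<\Delta_{i-1}\qquad(i\ge\ell).\tag{2}$$

By (R), the sequence $r_p(\bar C_i)$ for $i\ge\ell$ strictly decreases until $i=h$ and then strictly increases. The sequence $r_p(C_i)$ for $i\ge\ell$ strictly increases.

### 3.3 Caps

Fix $i$. List the numbers $r_p(C_i)$ for the sites with $\ell=i$ that have a near part, in reverse order. Follow them by the numbers $r_p(\bar C_i)$ for the sites with $h=i$ that have a threshold $\tau$, in forward order. The first group is increasing and lies in $(0,\Delta_{i-1})$ by (2). The second is increasing and lies in $(\Delta_{i-1},\Delta_i)$ by (1).

By (S2), the corresponding thresholds are nondecreasing. We can therefore choose rationals

$$0<\rho_{i,1}<\dots<\rho_{i,D}<\Delta_i,$$

distinct from the listed numbers, so that *the number of $\rho_{i,a}$ below each listed number equals its threshold*.

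For a small $\eta>0$, replace the corner $C_i$ by the chain $c_{i,0},\dots,c_{i,D}$, called *cap $i$*, where

$$c_{i,D}=C_i,\qquad c_{i,a}-c_{i,a-1}=\eta\,(\rho_{i,a},1).$$

Riser $i$ now ends at $c_{i,0}$. Call the resulting terrain $T_\eta$.

If a site $p$ has a threshold $\tau$, its *summit* on the far (left) side is $\bar c_{h,\tau}$. If it has a threshold $\sigma$, its summit on the near (right) side is $c_{\ell,\sigma}$. Consider a side of $p$ that has a summit, and order its points by walking away from $p$. For small $\eta$, the following hold on that side.

**(P1)** Along the vertices of caps $\ell,\ell+1,\dots$, the function $r_p$ strictly decreases up to the summit. All later cap vertices have larger $r_p$ than the summit.

**(P2)** For $i>\ell$, the outer end of floor $i$ and the sites on floor $i$ have larger $r_p$ than every vertex of cap $i-1$.

All other vertices and sites on that side have $r_p=\infty$.

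To verify these properties, note that (P2) and the required comparisons between different caps are strict at $\eta=0$. Within a cap, apply (R). On a far cap $i<h$, every edge has run less than $\Delta_i<r_p(\bar C_i)$, so $r_p$ decreases along it. On the cap containing the summit, the choice of the $\rho_{i,a}$ makes $r_p$ decrease up to the summit and increase after it.

### 3.4 Pits

Each part of a clause has a *first vertex*. This is $c_{\ell,\beta}$ for a near part, and $\bar c_{h,\alpha}$ or $\bar c_{h-1,\alpha}$ for the two kinds of far part. Let $u$ be the cap vertex preceding the first vertex. The *window* of the part is the subchain from $u$, excluded, to the summit, included.

Give each site $p$ an upward convex cone with apex $p$ and one boundary ray on each side. On a side where its clause has a part, the ray passes through the midpoint of $u$ and the first vertex. On every other side, including both sides of a sentry, choose a nonvertical ray so steep that all vertices on that side lie strictly outside the cone.

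For a small $\delta>0$, translate each cone down by $\delta$. Replace the piece of floor inside the translated cone by the two boundary segments below it. This creates a V-shaped *pit*, with a *bottom* and two *lips*. The result is $T$. It has $O(MD+m)$ vertices and lies on or below $T_\eta$.

**Lemma 7.** For sufficiently small $\delta$:

(i) The bottom of a pit sees only points of that pit and of its windows. It sees no point of any other pit.

(ii) Every cap vertex in a window sees the whole corresponding pit.

(iii) A lip of a sentry pit sees that pit, all of its floor outside the pits, and the adjoining riser. A lip of a cap sentry also sees all of cap $h$ on the opposite side.

*Proof.* (i) The lips hide from the bottom everything outside the translated cone. This settles the sides without a window.

On a side with a window, (P1) and (P2) place all vertices of $T_\eta$ up to and including $u$ strictly outside the cone. They also place all vertices after the summit strictly below the line from $p$ through the summit. Both statements persist when $p$ is lowered slightly. Thus the terrain between the lip and $u$, including $u$, is hidden by the lip. The terrain after the summit is hidden by the summit.

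A window contains other pits only when it extends from cap $h-1$ to cap $h$. Those pits lie on floor $h$. By (P2) their sites have larger $r_p$ than $u$, so for small $\delta$ they lie outside the translated cone.

(ii) Let $v$ be such a vertex and let $q$ be a point of the pit. By (P1), $v$ is strictly inside the cone. Hence, for small $\delta$, the segment $qv$ lies in the translated cone. It is therefore nowhere below the pit, and outside the pit it has height at least $y(p)$.

By (P1) and (P2), every vertex of $T_\eta$ and every site that lies between $p$ and $v$ and is higher than $p$ lies strictly below $pv$. For small $\delta$, these points and their pits lie below $qv$ as well. So no vertex obstructs $qv$.

(iii) The pit is convex, the floor is horizontal, and the floor meets the riser at a convex corner. This gives the first statement. For a cap sentry, (P1) and (P2) hold with $\tau=D$, and they persist when $p$ is replaced by a nearby lip. Each point of the opposite cap $h$ then has a steeper line of sight from the lip than all earlier points, so it is visible. ∎

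**Size of the coordinates.** Each $X_{i+1}$ is a linear combination of at most three earlier values, with rational coefficients of $O(\log(M+m))$ bits. Over a common denominator, the bit length grows by $O(\log(M+m))$ per step. The $\rho_{i,a}$ can be chosen by subdividing rational intervals evenly.

The requirements on $\eta$, and then on $\delta$, are polynomially many strict inequalities. They include the conditions that the chain is $x$-monotone and that the pits are disjoint and interior to their floors. In (ii) it suffices to test the three vertices of the pit. Each inequality has bounded degree in the parameter, has rational coefficients of polynomial bit length, and holds at 0. So both parameters can be taken to be $2^{-\mathrm{poly}(M+m+D)}$, and the construction takes polynomial time.

### 3.5 Proof of Proposition 6

(a) Given a satisfying assignment, place guards at $c_{i,\xi_i}$ and $\bar c_{i,\xi_i}$ for every $i$. Also place a guard at one lip of each of the $4M$ sentry pits. This uses $6M$ vertices.

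By Lemma 7(iii), the sentry guards see everything except possibly the pits of clauses and anchors. Each such pit has a true literal, and the corresponding guard is a cap vertex in one of its windows. By Lemma 7(ii), that guard sees the whole pit.

(b) Define $K$ pairwise disjoint *zones*. Each of the $4M$ sentry pits is a zone. Each of the $2M$ caps forms a zone together with the two anchor pits whose windows lie on it. By Lemma 7(i), every zone contains a guard.

Call a guard *regular* if it is the only guard in some zone, and *irregular* otherwise. There are at most $2e$ irregular guards.

A regular guard in the zone of a cap must see both anchor bottoms. It therefore lies on the cap, in a half-open edge $(c_{i,a-1},c_{i,a}]$ or its mirror image. Give that cap the value $a$. Give the remaining caps arbitrary values. Using (S3), read the variables of one colour from the right caps and those of the other colour from the left caps.

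Each clause has two pits. Consider the one on the side opposite to the caps from which its far variables are read. Suppose a regular guard sees its bottom. By Lemma 7(i), this guard lies on a cap and within a window. The value of that cap then satisfies a literal of the clause. So every violated clause has a pit whose bottom is seen by an irregular guard.

Let *step $i$* be the subchain from $C_{i-1}$, excluded, to $C_i$, included, together with its mirror image. For each irregular guard, mark $\xi_i$ if the guard lies on step $i$. If the guard lies in the pit of a clause, also mark one variable of that clause. At most $4e$ variables are marked. The windows of a clause lie in the steps of its variables, so every violated clause contains a marked variable. ∎

## 4. From constraint satisfaction to staircase formulas

A *binary CSP* has $k\ge2$ variables over $\{1,\dots,Q\}$ and a nonempty relation $R_{ij}\subseteq\{1,\dots,Q\}^2$ for each pair $i<j$. A *partial solution* assigns values $a_i$ to some of the variables, so that $(a_i,a_j)\in R_{ij}$ whenever both are assigned.

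**Proposition 8.** From a binary CSP one can construct in polynomial time a terrain with $O(k^2Q^2)$ vertices and an integer $K=O(k^2)$ with the following properties.

(a) If the CSP is satisfiable, then $K$ vertices see the whole terrain.

(b) If at most $K+e$ points of the terrain see all vertices, then the CSP has a partial solution on at least $k-16e$ variables.

We build a staircase formula over the domain $[-\Lambda,\Lambda]$, where $\Lambda=Q^2+1$.

### 4.1 Programs

A *program* maintains an ordered list of variables called *wires*, initially empty. In each *round*, it splits the list into consecutive groups and applies one operation to each group. Empty groups are allowed, for operations without input. The outputs, in the same order, form the new list.

There are four operations. Below, $Z$ is an integer interval contained in $[1-\Lambda,\Lambda-1]$, and $\varphi$ is an arbitrary function from $Z$ to the domain.

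| Operation | Inputs | Outputs | Internal variable | Constraint |
|---|---|---|---|---|
| Copy | $f$ | $g$ | none | $g\le f$ |
| Test | $f,f'$ | none | $s$ | $-f\le s\le f'$ |
| Source$(Z)$ | none | $g,g'$ | $z$ | $z\in Z,\ g\le-z,\ g'\le z$ |
| Split$(Z,\varphi)$ | $f$ | $g,g'$ | $z$ | as for Source, and $g=-z\Rightarrow f\ge\varphi(z)$ |

A Test can be satisfied exactly when $f+f'\ge0$.

**Lemma 9.** The constraints of a program can be written as a staircase formula on the same variables, with $O(\Lambda)$ clauses per operation. Each variable occurs in the clauses of at most two operations.

*Proof.* In each disjunction below, the first literal is the near part.

*Copy.* For $a=\Lambda,\Lambda-1,\dots,1-\Lambda$, use

$$(g\le a-1)\vee(f\ge a).$$

Together these say $g\le f$.

*Test.* For $1-\Lambda\le a\le\Lambda$, use

$$(s\ge1-a)\vee(f\ge a).$$

Together these say $s\ge-f$. Follow them by the Copy clauses for $s\le f'$.

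*Split.* For each $a\in Z$ in increasing order, use the two clauses

$$(g\le-a)\vee(z\le a-1),\qquad (g\le-a-1)\vee(f\ge\varphi(a))\vee(z\le a-1).$$

Follow them by the clause $z\in Z$, which has only a far part. Then add the Copy clauses for $g'\le z$.

Given $z\in Z$, the two-literal clauses together say $g\le-z$. Given this, a three-literal clause holds automatically unless $a=z$. For $a=z$ it says that $g=-z$ implies $f\ge\varphi(z)$.

*Source.* Use the clauses of Split without the three-literal ones.

We now order the variables. For $t\ge0$, *layer $t$* contains the outputs and the Test variables $s$ of round $t$, in the order of the operations. It also contains the variables $z$ of round $t+1$. The variable $z$ of a Split is inserted immediately after its input. Those of the Sources are inserted between the variables used by the neighbouring operations, so that round $t+1$ uses layer $t$ in order. Number all variables layer by layer, *starting with the last layer* and keeping the order within each layer.

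For each clause, let $\ell$ be the index of its near variable. For the clause $z\in Z$, use the index of $g$. Let $h$ be the index of the last far variable. Sort the clauses by $\ell$, breaking ties by the order in which they were listed.

A clause of round $t$ has $\ell$ in layer $t$ and its far variables in layer $t-1$. Hence $\ell<h$, and the parity of the layer gives (S3). In a three-literal clause, $f$ and $z$ are consecutive, as required. Operations use the previous layer in order, which gives (S1).

For (S2), inspection shows that the thresholds $\sigma$ of each near variable are nonincreasing along the sequence. Every threshold $\tau$ attached to a wire equals $\Lambda$, and a variable $s$ has no threshold $\tau$. A variable $z$ has no threshold $\sigma$. Its thresholds $\tau$ are the numbers $a-1$ in nondecreasing order, then $\max Z$, then $\Lambda$. ∎

### 4.2 Checking a relation and swapping two values

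From now on, wires not mentioned in a round are copied. Copying can preserve a value and can never increase it.

**The sink.** Let $Y=\{y^1,\dots,y^r\}\subseteq[-Q,Q]^d$ be a set of integer vectors, with $1\le r\le Q^2$. The *sink for $Y$* consumes $d$ consecutive wires $f_1,\dots,f_d$ in three rounds.

1. Apply Split to each $f_j$, with $Z=[1,r]$ and $\varphi(z)=y^z_j$. Call its outputs $g_j,g_j'$ and its internal variable $z_j$.
2. Test each pair $(g_j',g_{j+1})$ for $j<d$.
3. Test the copies of $g_1$ and $g_d'$, which are now adjacent.

**Lemma 10.** The sink can be satisfied if and only if $(f_1,\dots,f_d)\ge y$ coordinatewise for some $y\in Y$.

*Proof.* If $f\ge y^z$, set $z_j=g_j'=z$ and $g_j=-z$ for all $j$, and copy exactly.

Conversely, suppose the sink is satisfied. With indices taken cyclically,

$$z_j\ge g_j'\ge-g_{j+1}\ge z_{j+1}.$$

All these inequalities must be equalities. So the $z_j$ have a common value $z$, and $g_j=-z$ for all $j$. The Split constraints now give $f_j\ge y_j^z$ for all $j$. ∎

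**The gate.** Let $R\subseteq\{1,\dots,Q\}^2$ be nonempty. The *gate for $R$* acts on four consecutive wires $f_1,\dots,f_4$ and takes five rounds. In the first two rounds, it uses nested Sources with $Z=[-Q,Q]$ to produce the list

$$o_1,\ o_2,\ \underbrace{o_2',\ o_1',\ f_1,\ f_2,\ f_3,\ f_4,\ o_4',\ o_3'},\ o_3,\ o_4.$$

Here copies keep their names, and $o_j,o_j'$ come from the same Source. Thus $o_j+o_j'\le0$, and every choice $o_j=-o_j'\in[-Q,Q]$ is attainable. To the eight middle wires, apply the sink for

$$Y=\{(-b,\,b,\,-a,\,a,\,-b,\,b,\,-a,\,a):(a,b)\in R\}.$$

The outputs of the gate are $o_1,\dots,o_4$. Lemma 10 gives two properties.

**(G1)** If the gate is satisfied, then for some $(a,b)\in R$ we have $f\ge(-a,a,-b,b)$ and $o\le(-b,b,-a,a)$.

**(G2)** If $f=(-a,a,-b,b)$ with $(a,b)\in R$, then the gate can be satisfied with $o=(-b,b,-a,a)$.

### 4.3 Proof of Proposition 8

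In the first round, create $k$ pairs of wires with Source$([1,Q])$, one pair for each CSP variable. Then perform stages $t=3,\dots,2k-1$, of five rounds each. In stage $t$, for all $i<j$ with $i+j=t$, apply the gate for $R_{ij}$ to the pairs of $i$ and $j$. Its first two outputs become the pair of $j$, and its last two become the pair of $i$.

This schedule is valid. Consider the lines $t\mapsto i^2-it$ for $i=1,\dots,k$. For $t<3$ they are ordered by $i$. Lines $i$ and $j$ cross exactly at $t=i+j$, and no three lines meet in a point. The pairs follow the order of these lines, so the pair of $i$ immediately precedes the pair of $j$ when their gate is applied.

There are $O(k)$ rounds with $O(k)$ operations each. Lemma 9 gives a staircase formula with $M=O(k^2)$, $D=O(Q^2)$ and $m=O(k^2Q^2)$. Apply Proposition 6.

(a) Given a solution $(a_i)$, let the pair of $i$ carry $(-a_i,a_i)$ throughout. By (G2) the formula is satisfiable, so $K$ vertices see the terrain.

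(b) Take the assignment given by Proposition 6(b). By Lemma 9, it violates at most $8e$ operations. Charge each operation inside the gate for $R_{ij}$ to both $i$ and $j$. Charge every other operation to the CSP variable whose pair it creates or copies. Discard the at most $16e$ CSP variables charged with a violated operation.

For each remaining $i$, let $a_i$ be the value of the internal variable of its first Source. We claim that the pair of $i$ is at most $(-a_i,a_i)$ after every stage. This holds initially, and copying preserves it. Every gate involving $i$ is satisfied. By (G1), the pair of $i$ is at least $(-a,a)$ on entry and at most $(-a,a)$ on exit, where $a$ is the coordinate belonging to $i$ in some member of the gate's relation. The inequality $(-a,a)\le(-a_i,a_i)$ forces $a=a_i$, which proves the claim.

If $i<j$ both remain, the same argument at their common gate gives $(a_i,a_j)\in R_{ij}$. ∎

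## 5. Proof of Theorem 2

In Proposition 8(a), the guards are vertices and they see the whole terrain. In Proposition 8(b), the guards are arbitrary points and need only see the vertices. The reduction therefore applies to all four versions in Theorem 2.

**Parts 1 and 2.** An instance of $k$-Clique on a graph with $Q$ vertices and at least one edge is a binary CSP in which every $R_{ij}$ is the adjacency relation. Proposition 8 with $e=0$ reduces it in polynomial time to terrain guarding with $K=O(k^2)$. Clique is W[1]-hard, and under ETH it has no $f(k)Q^{o(k)}$-time algorithm [8]. This gives W[1]-hardness and excludes time $f(K)n^{o(\sqrt K)}$.

Next, 3-colouring a graph with $k$ vertices is a binary CSP with $Q=3$. The resulting terrain has $n=O(k^2)$ vertices. Under ETH, 3-colouring has no $2^{o(k)}$-time algorithm [13]. This excludes time $2^{o(\sqrt n)}$.

**Part 3.** We use Gap-ETH [9, 15] in the following form. For some constant $\gamma>0$, no $O(2^{\gamma m})$-time algorithm distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates more than $\gamma m$ clauses.

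Fix a large constant $k$, and let $m\ge k$. Divide the clauses into $k$ groups of at most $2m/k$ clauses each. Create one CSP variable per group. Its values are the satisfying assignments to the Boolean variables of that group, repeated if necessary so that all domains have the same size $Q\le2^{6m/k}$. Let $R_{ij}$ express agreement on shared Boolean variables. If a domain or a relation is empty, the formula is unsatisfiable and we stop.

Apply Proposition 8. We have $K\le Ck^2$ for an absolute constant $C$. Set

$$\varepsilon=\frac{\gamma}{32Ck}.$$

If the formula is satisfiable, a $(1+\varepsilon)$-approximation returns at most $(1+\varepsilon)K$ guards. Conversely, any solution of that size yields a partial solution that omits at most $16\varepsilon K\le\gamma k/2$ groups. This gives an assignment violating at most $\gamma m$ clauses. So the approximation algorithm distinguishes the two cases.

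For fixed $k$, the terrain has size $O(2^{C'm/k})$ and is built within the same time bound, where $C'$ is an absolute constant. A scheme running in time $f(\varepsilon)n^{o(1/\varepsilon)}$ would therefore give total time $O(2^{\theta_km})$, where $\theta_k\to0$ as $k\to\infty$. For large enough $k$, this contradicts Gap-ETH. ∎
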